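\documentclass[11pt,twoside]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cc}{\mathfrak c}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Almost complete intersection toric ideals]{The structure of almost complete intersection toric ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
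We determine all toric ideals of codimension $c$ that are minimally generated by $c+1$ elements, with no restriction on $c$ or on the dimension.
Each of them comes from a digraph without two disjoint cycles: it is generated by one binomial for each vertex, followed by a regular sequence.
In the opposite direction, a counting condition on supports decides when binomials of this shape generate a lattice ideal.
The digraphs in question were classified by McCuaig.

The theorem has the following consequences.
\begin{enumerate}
\item Cohen--Macaulayness: every almost complete intersection affine semigroup ring is Cohen--Macaulay.
\item Gluing: every almost complete intersection numerical semigroup is built from complete intersections by one \emph{gluing along a digraph}, followed by ordinary gluings. This is the analogue of Delorme's theorem for one additional relation.
\item Betti numbers: in each codimension only finitely many Betti sequences occur, all of them already for numerical semigroups. The largest type grows exponentially with the codimension.
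\item Smoothing and linkage: every almost complete intersection numerical semigroup is a Weierstrass semigroup, although in each embedding dimension $e\ge 6$ some of them are not in the linkage class of a complete intersection.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

An ideal of codimension $c$ needs at least $c$ generators, and one expects to be able to describe the ideals that need few more.
For \emph{almost complete intersections}, which need exactly $c+1$, this expectation has been met mainly in small codimension and under a Cohen--Macaulay hypothesis: by the Hilbert--Burch theorem for $c=2$, and by Buchsbaum and Eisenbud \cite{BE} for $c=3$.

For toric ideals, the case of $c$ generators is understood in every codimension.
Delorme \cite{Delorme} proved in 1976 that the complete intersection numerical semigroups are those obtained from $\N$ by repeated gluing.
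Fischer, Morris and Shapiro \cite{FS,FMS} extended this to affine semigroups; see also \cite{E95,MT}.

Knowledge of the next case has been partial.
It covers numerical semigroups with three generators \cite{Herzog} and with four generators \cite{B88,AV,E94}, and lattice ideals of codimension two \cite{PS}.
In arbitrary codimension, Garc\'ia-S\'anchez, Llena and Ojeda \cite{GLO} constructed the family of semigroups of Northcott type.
The strongest result, and the starting point of this paper, is the recent theorem of Eto, Matsuoka, Moscariello, Numata, Sammartano and Watanabe \cite{EMMNSW}.
It describes the almost complete intersection numerical semigroups that are also almost symmetric.

Here we describe all almost complete intersection toric ideals, and more generally all such lattice ideals.
We make no assumption on symmetry, dimension or depth.
As usual, lattices are positive, so that the ideals are positively graded; the terminology is collected in Section~\ref{SecBasic}.

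Call a digraph $D$ \emph{admissible} if it has no two vertex-disjoint directed cycles, and every vertex has at least two in-neighbors and at least two out-neighbors.
Suppose that the vertices are $1,\ldots,r$, and that a monomial $m_{ij}\neq1$ of $S=\Bbbk[x_1,\ldots,x_n]$ is attached to each arc $i\to j$.
The \emph{vertex binomials} are
\begin{equation}\label{EqVertex}
F_j=p_j-q_j,\qquad p_j=\prod_{i\to j}m_{ij},\qquad q_j=\prod_{j\to k}m_{jk}\qquad (j=1,\ldots,r).
\end{equation}
When the $m_{ij}$ are the variables of a polynomial ring, these binomials define a normal toric ring $R_D$ (Section~\ref{SecRing}).
We write $P_R(t)=\sum_i\beta_i(R)t^i$ for the generating function of the Betti numbers of a quotient $R$ of a polynomial ring.

\begin{mainthm}\label{MainToric}
Let $I\subseteq S$ be a lattice ideal of codimension $c$ that is minimally generated by $c+1$ elements.
Then there are an admissible digraph $D$ with $r\le c+1$ vertices, monomials $m_{ij}\ne1$, and binomials $G_1,\ldots,G_s$, where $s=c+1-r$, such that
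\begin{enumerate}
\item $I=(F_1,\ldots,F_r,G_1,\ldots,G_s)$;
\item $S/I$ is the quotient of $R_D\otimes_\Bbbk S$ by a homogeneous regular sequence, and in particular it is Cohen--Macaulay;
\item $P_{S/I}(t)=(1+t)^sP_{R_D}(t)$.
\end{enumerate}
Conversely, take any admissible digraph $D$ with $r$ vertices, any monomials $m_{ij}\neq1$ and any binomials $G_1,\ldots,G_s$.
Suppose that the exponent vectors of $F_1,\ldots,F_r,G_1,\ldots,G_s$ span a positive lattice $L$ of rank $r+s-1$.
Then these binomials generate $I_L$ if and only if, for every non-empty set $Z$ of variables,
\begin{enumerate}
\item[(a)] the ideal $(Z)$ contains at most $|Z|$ of $F_1,\ldots,F_r,G_1,\ldots,G_s$, and
\item[(b)] the ideal $(Z)$ contains at most $|Z|-1$ of $G_1,\ldots,G_s$.
\end{enumerate}
In that case $I_L$ is an almost complete intersection.
\end{mainthm}

Condition (b) alone is the criterion of Fischer and Shapiro \cite{FS} for complete intersections.
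Digraphs without two disjoint cycles are called \emph{intercyclic}.
They were studied by Thomassen \cite{Thomassen} and completely classified by McCuaig \cite{McCuaig}, so the digraphs that appear in Theorem~\ref{MainToric} are explicitly known.

For numerical semigroups, the theorem becomes a recipe for the generators.
Let $H_1,\ldots,H_r$ be numerical semigroups, and choose a non-zero element $b_{ij}\in H_j$ for each arc $i\to j$ of $D$.
Put
\begin{equation}\label{EqKappa}
\kappa_h=\sum_{T}\ \prod_{(i\to j)\in T}b_{ij}\qquad(h=1,\ldots,r),
\end{equation}
where $T$ runs over the spanning trees of $D$ directed away from $h$.
If $\gcd(\kappa_1,\ldots,\kappa_r)=1$, we call
\[
H=\kappa_1H_1+\cdots+\kappa_rH_r
\]
a \emph{gluing of $H_1,\ldots,H_r$ along $D$}.
For a cycle of length two, the same formula gives the ordinary gluing $b_{12}H_1+b_{21}H_2$.

\begin{mainthm}\label{MainNumerical}
A numerical semigroup is an almost complete intersection if and only if it is
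\begin{enumerate}
\item a gluing of complete intersection numerical semigroups along an admissible digraph, or
\item an ordinary gluing of an almost complete intersection and a complete intersection.
\end{enumerate}
Every admissible digraph occurs in {\rm(1)}, even with $H_1=\cdots=H_r=\N$.
\end{mainthm}

As an illustration, the toric ideal of $H=\langle33,20,29,32,26,31\rangle$ is generated by
\begin{equation}\label{EqExample}
x_1^2-x_2^2x_5,\quad x_2^3-x_3x_6,\quad x_3^2-x_4x_5,\quad x_4^2-x_1x_6,\quad x_5^2-x_2x_4,\quad x_6^2-x_1x_3.
\end{equation}
The digraph has an arc $i\to j$ whenever $x_j$ divides the second term of the $i$-th binomial.
All $H_j$ are equal to $\N$, and all $b_{ij}$ are equal to $1$, except for $b_{12}=2$.
This semigroup has type five, and its toric ideal is not licci (Example~\ref{ExSix}).

The previously known families correspond to particular digraphs (Examples~\ref{ExSmall} and \ref{ExSquare}).
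Herzog's semigroups come from the complete digraph on three vertices, those of Northcott type from wheels, and those of \cite{EMMNSW} from squares of odd cycles.

The Cohen--Macaulay property is a conclusion of Theorem~\ref{MainToric}, not a hypothesis.
Thus a toric ideal of codimension $c$ that is not perfect needs at least $c+2$ generators.
This bound is attained (Example~\ref{ExQuartic}).

Item (3) shows that the Betti numbers do not depend on the exponents.
Only finitely many Betti sequences occur in each codimension, which answers the uniform boundedness problem of Moscariello and Sammartano \cite{MS} for almost complete intersections.
For four-generated numerical semigroups, Chomicz \cite{Chomicz} recently bounded the type in terms of the number of relations.
For general toric ideals, however, the number of generators does not bound the Betti numbers (Example~\ref{ExUnbounded}).

The semigroups of \cite{EMMNSW} have type two and are licci.
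Neither property survives in general.
The largest type in codimension $c\ge2$ lies between $2^{\lfloor (c+1)/3\rfloor}$ and $50^c$ (Corollary~\ref{CorBetti}), and non-licci examples exist in every embedding dimension $e\ge6$ (Theorem~\ref{ThmLicci}).
Nevertheless, all almost complete intersection numerical semigroups are Weierstrass semigroups (Theorem~\ref{ThmWeierstrass}).

The proof of Theorem~\ref{MainToric} starts from the unique linear relation among the exponent vectors of $c+1$ generators.
The main difficulty is to choose the generators so that its coefficients are $0$ or $1$.
We encode the relation in a digraph, and show that the generators remain a Markov basis when each arc receives its own variable.
A chip-firing argument then forces any two cycles to meet in a vertex with coefficient $1$.
For an optimal choice of generators, Menger's theorem rules out the larger coefficients.

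Several ingredients have a history.
Chip-firing on digraphs is due to Bj\"orner and Lov\'asz \cite{BL}, and similar chains of factorizations are used in \cite[Section 4]{EMMNSW}.
Laplacian lattice ideals are studied in \cite{OPV}, and the passage to variables indexed by arcs appears for undirected graphs in \cite{BPS,MSh}.
Smoothing a monomial curve inside a normal toric variety is an idea of Komeda \cite{Komeda}.
Eto has attached Cohen--Macaulay rings to digraphs \cite{E98} and has studied almost complete intersection lattice ideals \cite{E04,E05}.
We have not been able to consult these three papers, and some intermediate steps, such as the normalization of the relation, may overlap with them.

\section{Basic notions}\label{SecBasic}

Throughout, $\Bbbk$ is a field, $S=\Bbbk[x_1,\ldots,x_n]$, $\mm=(x_1,\ldots,x_n)$, and $\mu(I)$ is the minimal number of generators of a homogeneous ideal $I$.

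\subsection{Lattice ideals}
A \emph{binomial} is a difference $x^u-x^{u'}$ of monomials, and its \emph{exponent vector} is $u-u'$.
For $v\in\Z^n$ with positive and negative parts $v^+$ and $v^-$, put $F(v)=x^{v^+}-x^{v^-}$.
The \emph{lattice ideal} of a subgroup $L\subseteq\Z^n$ is $I_L=(F(v):v\in L)$.
We always require $L$ to be \emph{positive}, that is, $L\cap\N^n=\{0\}$.
Equivalently, $I_L$ is homogeneous for some grading in which the variables have positive degrees.
We use the following standard facts \cite{ES,MilSt}.
\begin{enumerate}
\item[(L1)] We have $\hgt I_L=\rank L$, and $S/I_L$ is a subring of the group algebra of $\Z^n/L$. The ideal $I_L$ is prime, and is then called \emph{toric}, exactly when $\Z^n/L$ is torsion-free.
\item[(L2)] If $J$ is generated by binomials whose exponent vectors span $L$, then $I_L=J:(x_1\cdots x_n)^\infty$. Hence $J=I_L$ if and only if the variables are non-zerodivisors on $S/J$.
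\item[(L3)] For $v_1,\ldots,v_\rho\in L$, the binomials $F(v_i)$ generate $I_L$ if and only if any $u,u'\in\N^n$ with $u-u'\in L$ are joined by a chain in $\N^n$ with steps $\pm v_i$.
\end{enumerate}
Vectors as in (L3) form a \emph{Markov basis} of $L$.
A Markov basis spans $L$, and there is one with $\mu(I_L)$ elements.

\subsection{Numerical semigroups}\label{SubsecNumerical}
Let $H$ be a numerical semigroup with minimal generators $n_1,\ldots,n_e$.
Its toric ideal $I_H\subseteq\Bbbk[x_1,\ldots,x_e]$ is the kernel of the map $x_i\mapsto t^{n_i}$ onto $\Bbbk[H]$, and we set $\deg x_i=n_i$.
The semigroup is a \emph{complete intersection} if $\mu(I_H)=e-1$, and an \emph{almost complete intersection} if $\mu(I_H)=e$.
The graded components of the canonical module of $\Bbbk[H]$ have dimension at most one.
Its minimal generators lie in the degrees $-f$, where $f$ runs over the set $\PF(H)$ of pseudo-Frobenius numbers.

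An \emph{ordinary gluing} of $H_1$ and $H_2$ is a semigroup $d_2H_1+d_1H_2$, where the non-zero elements $d_i\in H_i$ are coprime and are not minimal generators.
By \cite{Delorme,Rosales}, $H$ is such a gluing if and only if its variables split into two sets so that $I_H=I_{H_1}+I_{H_2}+(G)$, where the binomial $G$ has one term in each set of variables.
In this case $\mu(I_H)=\mu(I_{H_1})+\mu(I_{H_2})+1$.

\subsection{Digraphs}
Digraphs are finite and non-empty, without loops or parallel arcs.
Two opposite arcs are allowed, and they form a cycle.
Paths and cycles are directed and have no repeated vertices.
If $i\to j$ is an arc, then $i$ is an \emph{in-neighbor} of $j$, and $j$ is an \emph{out-neighbor} of $i$.

Let $D$ have vertices $1,\ldots,r$ and arc set $A$.
Let $\partial_j\in\Z^A$ be the vector equal to $1$ on the arcs entering $j$, to $-1$ on the arcs leaving $j$, and to $0$ elsewhere.
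For $y\in\Q^r$, the coordinate of $\partial y:=\sum_jy_j\partial_j$ at the arc $i\to j$ is $y_j-y_i$.
In particular, $\partial_1+\cdots+\partial_r=0$.

\begin{lem}\label{LemStrong}
Suppose that $D$ has no two disjoint cycles, and that every vertex has an in-neighbor and an out-neighbor.
Then $D$ is strongly connected, and every vertex lies on a cycle.
\end{lem}

\begin{proof}
Walking forward from a vertex $i$ we reach a cycle, and walking backward from a vertex $j$ we reach a cycle.
The two cycles meet, so there is a walk of positive length from $i$ to $j$.
\end{proof}

In the next lemma, a path from $j$ to $j$ means a cycle through $j$.

\begin{lem}\label{LemMenger}
Let $i,j$ be vertices of $D$, possibly equal.
\begin{enumerate}
\item Let $U$ be a set of vertices different from $i$ and $j$. Suppose that there is a path from $j$ to $i$, and that no vertex of $U$ lies on all such paths. Then there are two such paths, possibly equal, with no common vertex in $U$.
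\item If $D$ is admissible, there are two distinct paths from $j$ to $i$ with no common inner vertex.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) is a form of Menger's theorem.
Give capacity $1$ to the vertices of $U$ and unlimited capacity to the others, splitting $j$ into a source and a sink if $i=j$.
No cut has capacity less than $2$, so there is an integral flow of value $2$, and it contains the two paths.

In (2), Lemma~\ref{LemStrong} applies to $D$ and to $D-h$ for every vertex $h$.
If $j\to i$ is not an arc, use (1) with $U$ the set of all vertices other than $i,j$.
If it is an arc, take it as the first path.
For the second, go from $j$ to another out-neighbor, and from there to $i$ inside $D-j$.
\end{proof}

\section{Toric rings of digraphs}\label{SecRing}

In this section $D$ is an admissible digraph with vertices $1,\ldots,r$ and arc set $A$.
It is strongly connected by Lemma~\ref{LemStrong}.
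Hence the lattice $L_D\subseteq\Z^A$ spanned by $\partial_1,\ldots,\partial_r$ has rank $r-1$, and $\Z^A/L_D$ is torsion-free.

For $u\in\Z^A$, the \emph{weight} $u(C)$ of a path or cycle $C$ is the sum of the coordinates of $u$ on its arcs.
The weight of a cycle depends only on the class of $u$ modulo $L_D$.
Every arc lies on a cycle, so $L_D$ is positive.
We define
\[
R_D=\Bbbk[z_a:a\in A]/I_{L_D}.
\]

\begin{prop}\label{PropGeneric}
The ideal $I_{L_D}$ is minimally generated by $F(\partial_1),\ldots,F(\partial_r)$.
\end{prop}

\begin{proof}
Let $u,u'\in\N^A$ with $u-u'=\partial y$ and $y\in\Z^r$.
We find a chain as in (L3) by induction on $\max y-\min y$.
If this number is zero, then $u=u'$.
Otherwise, the sets of vertices where $y$ is maximal and where it is minimal are disjoint, so one of them contains no cycle.
Exchanging $u$ and $u'$ if necessary, we may assume that this is the set $X$ where $y$ is maximal.

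Pick $j\in X$ with no in-neighbor in $X$.
For every arc $i\to j$ we have $u_{ij}\ge y_j-y_i\ge1$, so $u-\partial_j\in\N^A$.
Replacing $u$ by $u-\partial_j$ lowers $y_j$ by one and removes $j$ from $X$.
After $|X|$ such steps, $\max y-\min y$ has decreased.

For $i\ne j$, each term of $F(\partial_i)$ involves an arc that does not enter $j$, because $i$ has two out-neighbors.
So neither term divides $z^{\partial_j^+}$, and $F(\partial_j)$ cannot be omitted.
\end{proof}

\begin{defn}
A class $u\in\Z^A/L_D$ is \emph{tight} if every cycle has weight at least $1$, and every arc lies on a cycle of weight exactly $1$.
Let $t(D)$ be the number of tight classes.
\end{defn}

These are the classes of live and safe markings in the sense of \cite{CHEP}.

\begin{lem}\label{LemNormal}
The ring $R_D$ is a normal Cohen--Macaulay domain.
The minimal monomial generators of its canonical module correspond to the tight classes.
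\end{lem}

\begin{proof}
Suppose that $u(C)\ge0$ for all cycles $C$.
Fix a vertex $o$, and let $y_j$ be the least weight of a path from $o$ to $j$, with $y_o=0$.
Then $y_j\le y_i+u_{ij}$ for every arc $i\to j$, that is, $u-\partial y\in\N^A$.
Thus the image of $\N^A$ in $\Z^A/L_D$ consists of all lattice points of the cone defined by the inequalities $u(C)\ge0$.

It follows that $R_D$ is normal.
By the theorems of Hochster and Danilov--Stanley \cite[Theorem 6.3.5]{BH}, it is Cohen--Macaulay, and its graded canonical module is spanned by the interior lattice points of the cone.
These are the classes with $u(C)\ge1$ for all $C$.
Such a class is a minimal generator exactly when lowering any one coordinate destroys this property, that is, when it is tight.
\end{proof}

The next proposition is an instance of the principle of generic perfection.

\begin{prop}\label{PropSpecialize}
Let $F_1,\ldots,F_r\in S$ be the vertex binomials of monomials $m_a\neq1$, $a\in A$, and let $G_1,\ldots,G_s$ be binomials.
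Suppose that they are all homogeneous of positive degree for a positive grading of $S$, and that the ideal $J$ they generate has height at least $r+s-1$.
Then:
\begin{enumerate}
\item the elements $z_a-m_a$ and $G_1,\ldots,G_s$ form a homogeneous regular sequence in $R_D\otimes_\Bbbk S$, with quotient $S/J$; in particular, $S/J$ is Cohen--Macaulay and $\hgt J=r+s-1$;
\item $P_{S/J}(t)=(1+t)^sP_{R_D}(t)$; in particular, $\mu(J)=r+s$ and $S/J$ has type $t(D)$;
\item the canonical module of $S/J$ has one minimal generator for each tight class $u$, of degree
\[
\sum_{a\in A}u_a\deg m_a+\sum_{i=1}^n\deg x_i-\sum_{j=1}^r\deg F_j-\sum_{k=1}^s\deg G_k.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Set $\deg z_a=\deg m_a$.
Since the $F_j$ are homogeneous, $T=R_D\otimes_\Bbbk S$ becomes a positively graded Cohen--Macaulay ring of dimension $|A|-r+1+n$.
By Proposition~\ref{PropGeneric}, its quotient by the $|A|+s$ elements in (1) is $S/J$.
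By hypothesis $\dim S/J\le\dim T-|A|-s$, and (1) follows.

We resolve $S/J$ minimally over $S[z_a:a\in A]$ in two ways.
We can tensor the minimal resolution of $T$ with the Koszul complex on the sequence in (1).
We can also tensor the minimal $S$-free resolution of $S/J$ with the Koszul complex on the $z_a-m_a$.
Hence $(1+t)^{|A|+s}P_{R_D}(t)=(1+t)^{|A|}P_{S/J}(t)$, which gives (2).

Finally, $\omega_T=\omega_{R_D}\otimes_\Bbbk S(-\sum\deg x_i)$.
The module $\omega_{S/J}$ is the reduction of $\omega_T$ modulo the regular sequence, twisted by the sum of the degrees of that sequence.
Since $\sum_a\deg m_a=\sum_j\deg F_j$, Lemma~\ref{LemNormal} gives (3).
\end{proof}

For a numerical semigroup, item (3) is a formula for the pseudo-Frobenius numbers.

\section{The relation among the generators}\label{SecRelation}

We now start from an arbitrary almost complete intersection lattice ideal, attach a digraph to it, and prove the key restriction on the cycles of this digraph.

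\begin{lem}\label{LemDelete}
Let $v_1,\ldots,v_\rho$ be a Markov basis of a positive lattice $L$.
If $v_\rho$ occurs in no linear relation among these vectors, then $v_1,\ldots,v_{\rho-1}$ is a Markov basis of the lattice $L'$ that it spans.
\end{lem}

\begin{proof}
The class of $v_\rho$ in $\Z^n/L'$ has infinite order.
By (L1), $F(v_\rho)$ is a non-zerodivisor on $S/I_{L'}$.
Put $J=(F(v_1),\ldots,F(v_{\rho-1}))$.
From $J\subseteq I_{L'}\subseteq J+(F(v_\rho))$ we get $I_{L'}=J+F(v_\rho)I_{L'}$.
By the graded Nakayama lemma, $I_{L'}=J$.
\end{proof}

\begin{note}\label{NotRelation}
Let $L\subseteq\Z^n$ be a positive lattice of rank $c$ with $\mu(I_L)=c+1$, and fix a Markov basis with $c+1$ elements.
The integer relations among them form a group of rank one.
After changing signs, we can write the basis as $v_1,\ldots,v_r,w_1,\ldots,w_s$, so that this group is generated by
\begin{equation}\label{EqRelation}
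\lambda_1v_1+\cdots+\lambda_rv_r=0,\qquad\lambda_1,\ldots,\lambda_r>0.
\end{equation}
We call an index $i\le r$ \emph{simple} if $\lambda_i=1$.

By \eqref{EqRelation}, $\sum\lambda_iv_i^-=\sum\lambda_jv_j^+$.
A non-negative integer matrix with prescribed row and column sums exists whenever the two totals agree.
Applying this to each coordinate, we choose $u_{ij}\in\N^n$ with
\begin{equation}\label{EqTransport}
\sum_{i=1}^ru_{ij}=\lambda_jv_j^+,\qquad\sum_{j=1}^ru_{ij}=\lambda_iv_i^-.
\end{equation}
Let $D$ be the digraph on $1,\ldots,r$ with an arc $i\to j$ whenever $u_{ij}\ne0$, and let $A$ be its arc set.
There are no loops, since $v_i^+$ and $v_i^-$ have disjoint supports.
Every vertex has an in-neighbor and an out-neighbor, since $v_i\neq0$ and $L$ is positive.
\end{note}

\begin{lem}\label{LemLift}
Put $N=\lambda_1\cdots\lambda_r$ and $\tilde v_j=(N/\lambda_j)\partial_j\in\Z^A$.
Then $\tilde v_1,\ldots,\tilde v_r$ is a Markov basis of the lattice that it spans.
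The integer relations among these vectors are the multiples of $\sum\lambda_j\tilde v_j=0$.
\end{lem}

\begin{proof}
The vectors $Nv_j$ and $Nw_k$ form a Markov basis of $NL$.
Indeed, two points of $\N^n$ that are congruent modulo $NL$ have the form $Nu+u_0$ and $Nu'+u_0$, with $u,u',u_0\in\N^n$ and $u-u'\in L$, and (L3) applies to $u,u'$.

In $S[z_a:a\in A]$, let $\tilde J$ be the ideal generated by the binomials
\begin{equation}\label{EqLift}
z^{\tilde v_j^+}-z^{\tilde v_j^-}\quad(1\le j\le r),\qquad F(Nw_k)\quad(1\le k\le s),\qquad z_a-x^{u_a}\quad(a\in A).
\end{equation}
By \eqref{EqTransport}, the substitution $z_a\mapsto x^{u_a}$ turns $z^{\tilde v_j^+}-z^{\tilde v_j^-}$ into $F(Nv_j)$.
So the binomials \eqref{EqLift} are homogeneous for the positive grading with $\deg z_a=\deg x^{u_a}$, and the quotient by $\tilde J$ is $S/I_{NL}$.
Every variable maps to a monomial of this quotient, hence to a non-zerodivisor.
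By (L2), the exponent vectors of \eqref{EqLift} form a Markov basis of a positive lattice.

Consider an integer relation among these exponent vectors.
The substitution carries it to a relation among the $Nv_j$ and $Nw_k$.
Hence its coefficients on the first two groups of \eqref{EqLift} form a multiple of $(\lambda_1,\ldots,\lambda_r,0,\ldots,0)$.
Now $\sum\lambda_j\tilde v_j=N\sum\partial_j=0$, and the exponent vectors of the third group are linearly independent.
So the coefficients on the third group vanish.

This proves the claim about relations.
It also shows that Lemma~\ref{LemDelete} allows us to delete the members of the second and third groups, one at a time.
\end{proof}

\begin{prop}\label{PropKey}
Any two cycles of $D$, equal or not, have a simple vertex in common.
\end{prop}

\begin{proof}
We say that the vertex $j$ can \emph{fire} in $u\in\N^A$ if $u\ge\tilde v_j^+$.
Firing replaces $u$ by $u-\tilde v_j$.
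Call $u$ \emph{stable} if no vertex can fire.

The vectors $\tilde v_j^+$ have pairwise disjoint supports.
So if two different vertices can fire in $u$, then each can still fire after the other, and the two orders give the same result.
By this diamond property, two vectors joined by a chain in $\N^A$ with steps $\pm\tilde v_j$ can be brought to a common vector by firings.
Together with Lemma~\ref{LemLift} and (L3), this shows:
\begin{equation}\label{EqStable}
\text{if $\xi\in\textstyle\sum\Z\tilde v_j$ and both $\xi^+$ and $\xi^-$ are stable, then $\xi=0$.}
\end{equation}

Let $Y=\frac1{\lambda_1}\Z\times\cdots\times\frac1{\lambda_r}\Z$.
For $y\in Y$, put $\xi=N\partial y=\sum(\lambda_jy_j)\tilde v_j$.
Its coordinate at the arc $i\to j$ is $N(y_j-y_i)$.
Hence $\xi^+$ is stable if and only if
\begin{equation}\label{EqUpper}
y_j<\max_{i\to j}y_i+\frac1{\lambda_j}\qquad\text{for all }j,
\end{equation}
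and $\xi^-$ is stable if and only if
\begin{equation}\label{EqLower}
y_j>\min_{i\to j}y_i-\frac1{\lambda_j}\qquad\text{for all }j.
\end{equation}

Suppose that two cycles $C'$ and $C''$ have no simple vertex in common.
Define $y',y''\in Y$ by
\[
y'_j=\begin{cases}1/\lambda_j&\text{if }j\in C',\\0&\text{otherwise,}\end{cases}
\qquad
y''_j=\begin{cases}1-1/\lambda_j&\text{if }j\in C'',\\1&\text{otherwise.}\end{cases}
\]
Then $y'\le y''$, because $\lambda_j\ge2$ on $C'\cap C''$.
The vector $y'$ satisfies \eqref{EqUpper}, since each vertex of $C'$ has an in-neighbor in $C'$.
Among the finitely many $y\in Y$ that satisfy $y'\le y\le y''$ and \eqref{EqUpper}, choose a maximal one.

We claim that $y$ satisfies \eqref{EqLower}.
If not, then $y_j+1/\lambda_j\le\min_{i\to j}y_i$ for some $j$.
Raise $y_j$ by $1/\lambda_j$.
Condition \eqref{EqUpper} still holds at $j$, and it can only become easier at the other vertices.
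The new value is at most $\min_{i\to j}y_i''$.
This minimum is at most $1$, and it is less than $1$ if $j\in C''$.
Since the new value lies in $\frac1{\lambda_j}\Z$, it is at most $y''_j$.
This contradicts the maximality of $y$, and proves the claim.

By \eqref{EqStable}, $\sum(\lambda_jy_j)\tilde v_j=0$.
By Lemma~\ref{LemLift}, all $y_j$ are then equal to one integer.
This is impossible, because $y_j>0$ on $C'$ and $y_j<1$ on $C''$.
\end{proof}

\section{Proof of the forward direction of Theorem \ref{MainToric}}\label{SecForward}

Let $I=I_L$ be as in the theorem, and adopt Notation~\ref{NotRelation}.
Among all Markov bases with $c+1$ elements, choose one for which $\lambda_1+\cdots+\lambda_r$ is as small as possible.

\begin{lem}\label{LemReduced}
Let $h$ be a simple vertex.
Then every vertex has an in-neighbor different from $h$, and an out-neighbor different from $h$.
\end{lem}

\begin{proof}
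Suppose that $h$ is the only in-neighbor of $j$.
Then $j\neq h$, and \eqref{EqTransport} gives $v_j^+\le\lambda_jv_j^+=u_{hj}\le v_h^-$.
Therefore
\[
F(v_h)+x^{v_h^--v_j^+}F(v_j)=x^{v_h^+}-x^{v_h^--v_j},
\]
and the right-hand side is a multiple of $F(v_h+v_j)$.
So replacing $v_h$ by $v_h+v_j$ gives another Markov basis with $c+1$ elements.
Since $\lambda_h=1$, its generating relation has the same coefficients as \eqref{EqRelation}, except that $\lambda_j$ is replaced by $\lambda_j-1$.
This contradicts our choice.

The statement on out-neighbors follows by changing the signs of all the $v_i$, which reverses the arcs of $D$.
\end{proof}

\begin{prop}\label{PropSimple}
All vertices are simple, and $D$ is admissible.
\end{prop}

\begin{proof}
By Proposition~\ref{PropKey}, $D$ has no two disjoint cycles.
So Lemma~\ref{LemStrong} applies to $D$.
By Lemma~\ref{LemReduced}, it also applies to $D-h$ for every simple vertex $h$.

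Suppose that a vertex $j$ is not simple.
Then $j$ lies on a cycle, and no simple vertex lies on all cycles through $j$.
By Lemma~\ref{LemMenger}(1), there are two cycles through $j$ with no simple vertex in common.
This contradicts Proposition~\ref{PropKey}.

Thus all vertices are simple.
Lemma~\ref{LemReduced} now says that each vertex has at least two in-neighbors and at least two out-neighbors.
\end{proof}

Put $m_{ij}=x^{u_{ij}}$ for each arc $i\to j$, and $G_k=F(w_k)$.
Since all $\lambda_j$ are equal to $1$, equation \eqref{EqTransport} says that $F(v_j)$ is the vertex binomial $F_j$.
This proves item (1) of Theorem~\ref{MainToric}.
As $\hgt I=c=r+s-1$, items (2) and (3) follow from Proposition~\ref{PropSpecialize}.\qed

\section{Proof of the converse direction of Theorem \ref{MainToric}}\label{SecConverse}

We keep the hypotheses of the converse statement, and put $J=(F_1,\ldots,F_r,G_1,\ldots,G_s)$ and $c=r+s-1$.
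The exponent vectors of $F_1,\ldots,F_r$ add up to zero.
Since $\rank L=c$, this is the only relation among the $c+1$ exponent vectors, up to a scalar.

\begin{lem}\label{LemRegular}
Suppose that $J=I_L$.
Then $G_1,\ldots,G_s,x$ is a regular sequence in $S$ for every variable $x$, and conditions {\rm(a)} and {\rm(b)} hold.
\end{lem}

\begin{proof}
The ideal $J+(x)$ has height $c+1=r+s$, and $(F_1,\ldots,F_r)$ is contained in a lattice ideal of height $r-1$.
In a polynomial ring, the height of a sum of proper homogeneous ideals is at most the sum of their heights.
Hence $\hgt(G_1,\ldots,G_s,x)\ge s+1$, which is the first claim.

Let $Z$ be a non-empty set of variables.
If $(Z)$ contains $\nu$ of the generators of $J$, then $J+(Z)$ is generated by $|Z|+c+1-\nu$ elements and has height at least $c+1$.
So $\nu\le|Z|$.
The same count for $(G_1,\ldots,G_s)+(Z)$, which has height at least $s+1$, gives (b).
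\end{proof}

\begin{lem}\label{LemHeight}
Let $\mathcal X$ be a subset of the generators of $J$, let $P$ be a prime containing $\mathcal X$, and let $Z$ be the set of variables in $P$.
Let $L'$ be spanned by the exponent vectors of the members of $\mathcal X$ that are not in $(Z)$.
Then $\hgt P\ge|Z|+\rank L'$.
\end{lem}

\begin{proof}
A binomial in $P\setminus(Z)$ has one term outside $P$, hence both.
So it involves no variable from $Z$.
By (L2), applied in the remaining variables, $P$ contains $(Z)+I_{L'}$.
This ideal has height $|Z|+\rank L'$.
\end{proof}

Now assume (a) and (b).
Let $P$ be a prime containing $J$, and apply Lemma~\ref{LemHeight} to the set of all generators.
If $Z$ is empty, then $\hgt P\ge c$.

Suppose that $Z$ is not empty, and that $(Z)$ contains $\nu$ generators.
If one of them is a vertex binomial, the remaining exponent vectors are independent, so $\rank L'=c+1-\nu$, and $\nu\le|Z|$ by (a).
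If none of them is, then $\rank L'=c-\nu$, and $\nu\le|Z|-1$ by (b).
In both cases $\hgt P\ge c+1$.

By Proposition~\ref{PropSpecialize}, $S/J$ is Cohen--Macaulay of codimension $c$, and $\mu(J)=c+1$.
The associated primes of $J$ have height $c$, so they contain no variable.
By (L2), $J=I_L$.
Together with Lemma~\ref{LemRegular}, this completes the proof of Theorem~\ref{MainToric}.\qed

\section{Gluing along a digraph}\label{SecGluing}

In this section we prove Theorem~\ref{MainNumerical}.
We begin with the construction.

Let $D$ be admissible, let $H_1,\ldots,H_r$ be complete intersection numerical semigroups, and let $0\neq b_{ij}\in H_j$ for each arc $i\to j$.
Let $S$ have one variable for each minimal generator of each $H_j$, say $e$ variables in total.
Let $m_{ij}$ be a monomial in the variables of $H_j$ that represents $b_{ij}$.
Let $G_1,\ldots,G_s$ be the union of minimal binomial generating sets of the ideals $I_{H_j}$, so that $s=e-r$.

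\begin{prop}\label{PropGluing}
The ideal $J=(F_1,\ldots,F_r,G_1,\ldots,G_s)$ is a lattice ideal of height $e-1$ with $\mu(J)=e$.
It is prime if and only if $\gcd(\kappa_1,\ldots,\kappa_r)=1$.
In that case $H=\sum\kappa_jH_j$ has embedding dimension $e$, and $J=I_H$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the $r\times r$ matrix with $\Lambda_{jj}=\sum_{i\to j}b_{ij}$, with $\Lambda_{ij}=-b_{ij}$ for each arc $i\to j$, and with zeros elsewhere.
Its rows add up to the zero vector.
By the matrix-tree theorem, the cofactor of each entry in column $j$ is the number $\kappa_j$ of \eqref{EqKappa}.
This number is positive because $D$ is strongly connected.
In particular, $\Lambda\cdot(\kappa_1,\ldots,\kappa_r)^\intercal=0$.
Give the variable of a generator $g$ of $H_j$ the degree $\kappa_jg$.
Then the generators of $J$ are homogeneous.

Suppose that a prime $P\supseteq J$ contains a variable of $H_j$.
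Since $P$ contains $I_{H_j}$, it contains all variables of $H_j$.
If $i\to j$ is an arc, then $P$ contains $q_i$, hence $p_i$, hence a variable of $H_i$.
By strong connectivity, $P=\mm$.
So $J+(x)$ is $\mm$-primary for every variable $x$, and $\hgt J\ge e-1$.
By Proposition~\ref{PropSpecialize}, $\mu(J)=e$ and $S/J$ is Cohen--Macaulay of dimension one.
Each variable is a parameter, hence a non-zerodivisor, and so $J$ is a lattice ideal $I_L$.

The group $\Z^e/L$ is the quotient of $\Z^r$ by the rows of $\Lambda$.
The order of its torsion subgroup is the greatest common divisor of the minors of size $r-1$, which is $\gcd(\kappa_1,\ldots,\kappa_r)$.
If this is $1$, then $L$ is the kernel of the degree map $\Z^e\to\Z$.
The degrees of the variables generate $H$, and they do so minimally because $J\subseteq\mm^2$.
\end{proof}

\begin{lem}\label{LemRealize}
For every admissible digraph there are positive integers $b_{ij}$ with $\gcd(\kappa_1,\ldots,\kappa_r)=1$.
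\end{lem}

\begin{proof}
Start with any positive integers $b_{ij}$, and let $p$ be a prime dividing all the $\kappa_j$.
It suffices to remove $p$ from the common prime divisors without creating new ones.

Fix a spanning tree $T$ directed away from the vertex $1$.
For $j=1,\ldots,r$ in turn, use the Chinese remainder theorem to change the numbers $b_{ij}$ on the arcs entering $j$.
We require the new values to be positive, to be congruent modulo $p$ to $1$ on $T$ and to $0$ off $T$, and to agree with the old values modulo every prime $\ell\neq p$ dividing the current value of $\kappa_j$.

This step does not change $\kappa_j$, because a tree directed away from $j$ has no arc entering $j$.
So a prime $\ell\ne p$ that divides all of $\kappa_1,\ldots,\kappa_r$ after the step also divided them before it.
At the end, $\kappa_1\equiv1\pmod p$.
\end{proof}

Proposition~\ref{PropGluing} and Section~\ref{SubsecNumerical} show that the semigroups listed in Theorem~\ref{MainNumerical} are almost complete intersections.
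Lemma~\ref{LemRealize} gives the last assertion of the theorem.
It remains to show that the list is complete, which we do by extending Delorme's counting argument.

Let $H=\langle n_1,\ldots,n_e\rangle$ be an almost complete intersection.
Fix the generators $F_1,\ldots,F_r,G_1,\ldots,G_s$ of $I_H$ found in Section~\ref{SecForward}, where $r+s=e$.
For a non-empty set $B$ of variables, let $H_B$ be the numerical semigroup generated by their degrees, divided by the greatest common divisor.
Let $I_B\subseteq\Bbbk[B]$ be its toric ideal.

\begin{lem}\label{LemSubset}
Let $\mathcal X$ be a subset of the generators that contains all of the $F_j$ or none of them.
If $\mathcal X\subseteq\Bbbk[B]$, and the exponent vectors of $\mathcal X$ span a lattice of rank $|B|-1$, then $\mathcal X$ generates $I_B$ minimally.
\end{lem}

\begin{proof}
The set $\mathcal X$ generates a lattice ideal $I_{L'}$.
This follows from Lemma~\ref{LemDelete} in the first case, and from Lemma~\ref{LemRegular} and (L2) in the second.
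Since $v_2,\ldots,v_r,w_1,\ldots,w_s$ is a basis of the lattice of $H$, the lattice $L'$ is a direct summand of it.
So $\Z^B/L'$ is torsion-free of rank one, and $L'$ is the lattice of $H_B$.
Minimality is inherited from the full set of generators.
\end{proof}

Call a non-empty set $B$ of variables a \emph{block} if $|B|-1$ of the binomials $G_k$ lie in $\Bbbk[B]$.
They then generate $I_B$, so $H_B$ is a complete intersection.
Single variables are blocks.
Fix a partition of the variables into the least possible number of blocks $B_1,\ldots,B_d$.
Call a monomial \emph{pure} if it lies in one of the rings $\Bbbk[B_l]$.

\begin{lem}\label{LemPure}
Suppose that $i=j$, or that $i\to j$ is an arc.
Then $p_i$ and $q_j$ are not both pure.
\end{lem}

\begin{proof}
Suppose that they are.
Choose a variable $x$ in the block of $p_i$ and a variable $x'$ in the block of $q_j$, with $x=x'$ if the two blocks coincide.
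Take two paths from $j$ to $i$ as in Lemma~\ref{LemMenger}(2).
Let $E$ be their union, together with the arc $i\to j$ if $i\neq j$.
If $E$ has $\nu$ vertices, then it has $\nu+1$ arcs.
Let $K$ be the ideal generated by
\begin{itemize}
\item $x$, $x'$, and the $m_a$ for the arcs $a$ of $E$ that neither enter $i$ nor leave $j$;
\item the $F_h$ for the vertices $h$ outside $E$, and $G_1,\ldots,G_s$.
\end{itemize}
Two arcs of $E$ enter $i$, and two leave $j$.
These are four distinct arcs, unless $j\to i$ is an arc of $E$.
In the latter case there are three, and $x=x'$ because $m_{ji}$ divides both $p_i$ and $q_j$.
Either way, the first item lists at most $\nu-1$ elements.
So $K$ is generated by at most $(\nu-1)+(r-\nu)+s=e-1$ elements.

The radical of $K$ contains all variables in the blocks of $x$ and $x'$.
Hence it contains $m_a$ for every arc $a$ of $E$.
Every vertex $h$ of $E$ has an entering arc and a leaving arc in $E$, so the radical also contains $F_h$.
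Thus it contains $I_H+(x)$, which has height $e$.
This contradicts Krull's height theorem.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{MainNumerical}]
The ideals $I_{B_1},\ldots,I_{B_d}$ account for $e-d$ of the $G_k$.
Call these generators \emph{inner}, and the other $d$ generators \emph{outer}.
All $F_j$ are outer, so $d\ge r\ge3$.

Say that a generator \emph{leaves} a set $B$ of variables if exactly one of its terms lies in $\Bbbk[B]$.
Every non-empty proper subset $B$ is left by some generator.
Indeed, the point with coordinates $1$ on $B$ and $0$ elsewhere is not a zero of $I_H$, since $I_H$ contains all binomials $x_i^{n_j}-x_j^{n_i}$.
In particular, each $B_l$ is left by an outer generator.

No outer generator leaves two of the $B_l$.
For $F_j$, this is Lemma~\ref{LemPure} with $i=j$.
If some $G_k$ left two of them, their union would be a block, against the minimality of $d$.
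Hence leaving is a bijection between the $d$ outer generators and the $d$ blocks.

It follows that, for each $j$, exactly one of $p_j$ and $q_j$ is pure.
By Lemma~\ref{LemPure}, if $p_i$ is pure and $i\to j$ is an arc, then $p_j$ is pure.
Since $D$ is strongly connected, either all $p_j$ are pure or all $q_j$ are pure.
After reversing the arcs if necessary, and renumbering the blocks, we have $p_j\in\Bbbk[B_j]$ for $j=1,\ldots,r$.
Then $m_{ij}\in\Bbbk[B_j]$ for every arc $i\to j$.

Put $B=B_1\cup\cdots\cup B_r$.
By Lemma~\ref{LemSubset}, $I_B$ is generated by the $F_j$ and the inner generators of $B_1,\ldots,B_r$.
This is the ideal of Proposition~\ref{PropGluing} for the semigroups $H_{B_1},\ldots,H_{B_r}$, and it is prime.
So $H_B$ is a gluing of complete intersections along $D$.
If $d=r$, we are in case (1).

Otherwise we add the remaining blocks one at a time.
Suppose that $B=B_1\cup\cdots\cup B_l$ with $r\le l<d$, and that the outer generators matched with $B_1,\ldots,B_l$ lie in $\Bbbk[B]$.
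By Lemma~\ref{LemSubset}, $H_B$ is an almost complete intersection.
Some generator leaves $B$, and it must be an outer generator $G$ matched with another block, say $B_{l+1}$.
So $G$ has one term in $\Bbbk[B]$ and the other in $\Bbbk[B_{l+1}]$.
By Lemma~\ref{LemSubset},
\[
I_{B\cup B_{l+1}}=I_B+I_{B_{l+1}}+(G).
\]
Thus $H_{B\cup B_{l+1}}$ is an ordinary gluing of $H_B$ and the complete intersection $H_{B_{l+1}}$, and we can continue with $l+1$.
The last step shows that $H$ is as in case (2).
\end{proof}

\section{Type, linkage and Weierstrass points}\label{SecConsequences}

By Proposition~\ref{PropSpecialize}, the type of an almost complete intersection lattice ideal is the number $t(D)$ of tight classes.
To estimate it, we use one result of McCuaig \cite{McCuaig}: in a digraph without two disjoint cycles, some set of at most three vertices meets every cycle.

Fix a vertex $o$ of $D$.
A Hamiltonian cycle $\Gamma$, read starting from $o$, orders the vertices linearly.
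Let $u_\Gamma\in\N^A$ be the indicator vector of the arcs that go backward in this order.

\begin{prop}\label{PropType}
Let $D$ be admissible with $r$ vertices.
The vectors $u_\Gamma$ represent pairwise distinct tight classes, and $t(D)\le50^{r-1}$.
\end{prop}

\begin{proof}
Every cycle has a backward arc.
An arc $i\to j$, followed by the part of $\Gamma$ from $j$ to $i$, forms a cycle with exactly one backward arc.
So $u_\Gamma$ is tight.
Its class determines $\Gamma$, which is the only Hamiltonian cycle of weight $1$.

For the upper bound, let $X$ be a set of at most three vertices meeting every cycle, and take $o\in X$.
For $u\in\N^A$, let $\delta(i,j)$ be the least weight of a path from $i$ to $j$, with $\delta(i,i)=0$.
By the proof of Lemma~\ref{LemNormal}, each tight class has a representative $u\in\N^A$ with $\delta(o,j)=0$ for all $j$.

Any two vertices lie on cycles of weight $1$, and these cycles meet.
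Hence
\[
1\le\delta(i,j)+\delta(j,i)\le2\qquad\text{for }i\ne j.
\]
An arc $i\to j$ and a lightest path from $j$ to $i$ form a cycle of weight $1$, which meets $X$.
Therefore
\[
u_{ij}=1-\min_{h\in X}\bigl(\delta(j,h)+\delta(h,i)\bigr).
\]
So $u$ is determined by the pairs $(\delta(h,j),\delta(j,h))$ with $h\in X$ and $j\ne h$.
Such a pair has at most two possible values if $h=o$, and at most five otherwise.
This leaves at most $(2\cdot5\cdot5)^{r-1}$ possibilities.
\end{proof}

For $k\ge1$, let $D_k$ be the digraph with the $3k$ vertices $\alpha_i$ ($i\in\Z/2k\Z$) and $\gamma_i$ ($i\in\Z/k\Z$), and with the arcs
\[
\alpha_i\to\alpha_{i+1},\qquad\alpha_i\to\gamma_i,\qquad\gamma_i\to\alpha_{i+1}\qquad(i\in\Z/2k\Z).
\]
For a subset $E\subseteq\{0,\ldots,k-1\}$, we define a Hamiltonian cycle $\Gamma_E$ as follows.
Run through $\alpha_0,\alpha_1,\ldots,\alpha_{2k-1}$, inserting $\gamma_i$ after $\alpha_i$ if $i\notin E$, and after $\alpha_{i+k}$ if $i\in E$.

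\begin{lem}\label{LemDk}
The digraph $D_k$ is admissible, and $t(D_k)\ge2^k$.
\end{lem}

\begin{proof}
Each vertex has two in-neighbors and two out-neighbors.
Along a cycle, the indices of successive $\alpha$-vertices increase by $1$ modulo $k$.
So two disjoint cycles would each contain exactly one vertex of every pair $\{\alpha_i,\alpha_{i+k}\}$.
The first cycle, having only $k$ such vertices, must contain a segment $\alpha_i\to\gamma_i\to\alpha_{i+k+1}$.
The second must then pass from $\alpha_{i+k}$ to $\alpha_{i+1}$, which is possible only through $\gamma_i$.
This is a contradiction.
The bound follows from Proposition~\ref{PropType}, applied to the cycles $\Gamma_E$.
\end{proof}

\begin{cor}\label{CorBetti}
Fix $c\ge2$.
Almost complete intersection lattice ideals of codimension $c$ have only finitely many sequences of Betti numbers.
Each of these sequences is attained by a numerical semigroup of embedding dimension $c+1$.
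The largest type that occurs lies between $2^{\lfloor(c+1)/3\rfloor}$ and $50^c$.
\end{cor}

\begin{proof}
By Theorem~\ref{MainToric}, the Betti numbers are determined by an admissible digraph $D$ with $r\le c+1$ vertices.
Given such a $D$, take a gluing of copies of $\N$ along $D$, and then perform $c+1-r$ ordinary gluings with $\N$.
The resulting toric ideal has the shape of Theorem~\ref{MainToric}(1), with digraph $D$, so Proposition~\ref{PropSpecialize} applies to it.
The bounds follow from Proposition~\ref{PropType} and Lemma~\ref{LemDk}.
\end{proof}

An ideal is \emph{licci} if its localization at $\mm$ is in the linkage class of a complete intersection.

\begin{thm}\label{ThmLicci}
For every $e\ge6$ there is an almost complete intersection numerical semigroup of embedding dimension $e$ whose toric ideal is not licci.
\end{thm}

\begin{proof}
As in the previous proof, choose $H$ of embedding dimension $e$ whose ideal $I=I_H$ has digraph $D_2$.
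Put $o=\alpha_0$, and let $\cc$ be generated by all the $F_j$ and $G_k$ except $F_o$.
Their exponent vectors are independent.
So Lemma~\ref{LemHeight} and condition (a) show that $\cc$ is a complete intersection of height $e-1$.
Let $K=\cc:I=\cc:F_o$ be the linked ideal.

For $E\subseteq\{0,1\}$, write $u_E=u_{\Gamma_E}$.
All arcs entering $o$ go backward, so
\[
M_E=p_o^{-1}\prod_{a\in A}m_a^{(u_E)_a}
\]
is a monomial.
Subtract the vectors $\partial_j$ from $u_E$ one at a time, in the order of $\Gamma_E$, starting with $\partial_o$.
Each intermediate vector is the indicator of the backward arcs for a rotation of the order, so it lies in $\N^A$.
The final vector is $u_E$ again.
All steps but the first use generators of $\cc$, so $M_Eq_o\equiv M_Ep_o\pmod\cc$.
Thus $M_E\in K$.
Also $M_E\notin\cc$, since $I$ contains no monomial.

The module $K/\cc$ is the canonical module of $\Bbbk[H]$, with degrees raised by
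\[
\sum_{j\ne o}\deg F_j+\sum_k\deg G_k-\sum_in_i.
\]
By Proposition~\ref{PropSpecialize}(3), the tight class $u_E$ accounts for a minimal generator of $K/\cc$ of degree $\deg M_E$.
The graded components of $K/\cc$ have dimension at most one.
So the four monomials $M_E$ have distinct degrees and belong to a minimal generating set of $K/\cc$.
In particular, they are linearly independent in $K/\mm K$.

No arc joins $\gamma_0$ and $\gamma_1$, so $u_\emptyset+u_{\{0,1\}}=u_{\{0\}}+u_{\{1\}}$.
Hence $M_\emptyset M_{\{0,1\}}=M_{\{0\}}M_{\{1\}}$.
It follows that the kernel $\Delta$ of $\Sym^2(K)\to K^2$ is not zero.

Since $K$ contains monomials, $I$ is not a minimal prime of $K$.
So $K$ agrees with $\cc$ locally at each of its minimal primes, and $\Delta$ vanishes there.
By \cite{SV}, $\Delta$ is isomorphic to a submodule of the first Koszul homology module of $K$.
If $I$ were licci, then $K$ would be licci too.
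By Huneke's theorem \cite{Huneke}, this homology module would then be a maximal Cohen--Macaulay $S/K$-module.
Such a module has no non-zero submodule that vanishes at all minimal primes, a contradiction.
\end{proof}

A numerical semigroup is a \emph{Weierstrass semigroup} if there is a point on a smooth complex projective curve such that the semigroup consists of the pole orders of the functions that are regular away from this point.

\begin{thm}\label{ThmWeierstrass}
Every almost complete intersection numerical semigroup is a Weierstrass semigroup.
\end{thm}

\begin{proof}
Take $\Bbbk=\mathbb C$.
By Theorem~\ref{MainToric} and Lemma~\ref{LemNormal}, $\Bbbk[H]$ is the quotient of the normal graded domain $T=R_D\otimes_\Bbbk S$ by a regular sequence $\theta_1,\ldots,\theta_N$ of homogeneous elements of positive degree.
This sequence defines a flat surjective morphism $\Spec T\to\mathbb A^N$, whose fiber over the origin is $\Spec\Bbbk[H]$.
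Since $T$ is normal of dimension $N+1$, its singular locus has dimension at most $N-1$, and a general fiber avoids it.
By generic smoothness, a general fiber is a smooth curve.

Thus $\Spec\Bbbk[H]$ has a $\mathbb G_m$-equivariant smoothing whose parameters have positive degrees, that is, a smoothing of negative weight.
By Pinkham's theorem \cite[Section 13]{Pinkham}, a numerical semigroup with such a smoothing is a Weierstrass semigroup.
\end{proof}

\appendix

\section{Examples}

The first examples place known families in the classification.
The last two show that the conclusions of Theorem~\ref{MainToric} fail for toric ideals with more generators.

\begin{ex}\label{ExSmall}
The only admissible digraph on three vertices is the complete one.
Its vertex binomials are, up to sign, the maximal minors of
\[
\begin{pmatrix}m_{12}&m_{23}&m_{31}\\m_{21}&m_{32}&m_{13}\end{pmatrix}.
\]
Gluing three copies of $\N$ along it gives the non-symmetric three-generated semigroups of \cite{Herzog}.

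A \emph{wheel} consists of a cycle and one more vertex, joined in both directions to each vertex of the cycle.
Wheels are admissible, and they give the ideals of Northcott type \cite{GLO}, which have type $r-1$.

On four vertices the wheel is the only admissible digraph.
Indeed, each vertex is incident to at least four arcs, so it lies on a cycle of length two.
These cycles meet pairwise, so they form a star, and the three outer vertices must then span a cycle.
Thus, in any number of variables, an almost complete intersection lattice ideal of codimension three has Betti numbers $(1,4,5,2)$ or $(1,4,6,3)$.
\end{ex}

\begin{ex}\label{ExSquare}
Let $e=2e'+1\ge3$.
The digraph on $\Z/e\Z$ with arcs $i\to i+1$ and $i\to i+2$ is admissible, because every cycle has more than $e/2$ vertices.
After multiplying the labels by $e'+1$, its arcs become $i\to i+e'+1$ and $i\to i+1$.
Glue copies of $\N$ along it, with $b_{i,i+1}=1$ and $b_{i,i+e'+1}=a_{i+e'+1}$.
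The vertex binomials are
\[
x_i^{a_i+1}-x_{i+1}x_{i+e'+1}^{a_{i+e'+1}},
\]
which are the binomials of \cite[Theorem 1]{EMMNSW}.
\end{ex}

\begin{ex}\label{ExSix}
Label the vertices $\alpha_0,\alpha_1,\alpha_2,\alpha_3,\gamma_0,\gamma_1$ of $D_2$ by $1,\ldots,6$.
Take $b_{12}=2$, and $b_{ij}=1$ on the other arcs.
Then $(\kappa_1,\ldots,\kappa_6)=(33,20,29,32,26,31)$, and we obtain the binomials \eqref{EqExample}.
Here $\PF(H)=\{67,68,70,74,76\}$.
The last four numbers come from the Hamiltonian cycles $\Gamma_E$.
The equality $68+76=70+74$ reflects the relation used in the proof of Theorem~\ref{ThmLicci}, which shows that $I_H$ is not licci.
\end{ex}

\begin{ex}\label{ExBlocks}
The semigroup $\langle26,46,67,91\rangle$ appears in \cite{EMMNSW} as an almost complete intersection whose toric ideal is not critical.
It is the gluing of $\langle2,7\rangle$, $\N$ and $\N$ along the complete digraph on three vertices, with
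\[
(b_{21},b_{31},b_{12},b_{32},b_{13},b_{23})=(9,10,1,3,3,1),\qquad(\kappa_1,\kappa_2,\kappa_3)=(13,46,67).
\]
\end{ex}

\begin{ex}\label{ExQuartic}
The toric ideal of $\Bbbk[s^4,s^3t,st^3,t^4]$ has codimension two and four minimal generators.
This ring is not Cohen--Macaulay.
\end{ex}

\begin{ex}\label{ExUnbounded}
Grade $T=\Bbbk[a_1,a_2,a_3,b_1,b_2,b_3,t_1,t_2,t_3]$ by giving $a_i,b_i,t_i$ the weights $1,-1,0$.
For $N\ge2$, let $K$ be the ideal of maximal minors of
\[
\begin{pmatrix}a_1^Nt_1&a_2^Nt_2&a_3^Nt_3\\b_1^N&b_2^N&b_3^N\end{pmatrix}.
\]
It is a lattice ideal by Theorem~\ref{MainToric}, and the exponents of the $t_i$ show that it is prime.
The ring $T_0=\Bbbk[a_ib_j,t_i]$ is defined by nine quadratic binomials in twelve variables.
The three minors have weight zero, so they generate $K_0=K\cap T_0$.
Hence $T_0/K_0$ is defined by a toric ideal with twelve generators, for every $N$.

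The weight zero part of the Hilbert--Burch resolution shows that the syzygy module of the three minors over $T_0$ is $T_N\oplus T_{-N}$.
This module needs $2\binom{N+2}{2}$ generators, and it is a quotient of the syzygy module of the twelve binomials.
So $\beta_2(T_0/K_0)\ge(N+1)(N+2)$, although the numbers of variables and of generators are fixed.
\end{ex}

\end{document}
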